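\documentclass[a4paper,USenglish,cleveref]{lipics-v2019}
\usepackage{tikz}

\newcommand{\setN}{\mathbb{N}}
\newcommand{\setZ}{\mathbb{Z}}
\renewcommand{\vec}[1]{{\mathbf #1}}
\newcommand{\vass}{\mathcal{V}}
\newcommand{\ztest}{\mathtt{tst}}
\newcommand{\norm}[1]{\|#1\|}

\title{Reachability in Two-Dimensional Vector Addition Systems with States and One Test: A Direct Route to Short Runs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Short Runs in 2-dim VASS with One Test}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
  A 2-TVASS is a vector addition system with states that has two counters, the first of which can be tested for zero. Leroux and Sutre proved in 2020 that reachability in this model is PSPACE-complete. Their proof builds on the flattenability of two-dimensional VASS and on the known bound for their shortest runs. We give a short proof that needs neither. It shows directly that shortest runs of 2-TVASS have length polynomial in the number of states and in the absolute values of the input integers. This bound also answers a question they left open: under unary encoding, the problem is NL-complete. The only tools are loop erasure, the pigeonhole principle, and the crossing of two curves in a rectangle.
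\end{abstract}

\section{Introduction}

\subparagraph{Context}
A vector addition system with states of dimension $d$ ($d$-VASS for short) is a finite automaton that adds integers to $d$ nonnegative counters. Its reachability problem is Ackermann-complete when $d$ is part of the input~\cite{LS19,CO21,Ler21}. Zero-tests on two counters make the problem undecidable~\cite{Minsky}, but it stays decidable if only the first counter can be tested~\cite{Reinhardt,Bonnet}. Systems of the latter kind are called $d$-TVASS.

\smallskip

Dimension two has been understood through \emph{flattenability}: the runs of a 2-VASS are captured by finitely many expressions $\alpha_0\beta_1^*\alpha_1\cdots\beta_k^*\alpha_k$, called linear path schemes~\cite{LS04}. Blondin et al.\ bounded these schemes and deduced that reachability in 2-VASS is PSPACE-complete~\cite{BFGHM}. Starting from the same schemes, Englert, Lazi\'c and Totzke proved that shortest runs are polynomial in the unary size of the instance~\cite{ELT}.

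\smallskip

Leroux and Sutre extended PSPACE-completeness to 2-TVASS~\cite{LS20}. They use both of the above results as black boxes, and combine them with an analysis of weighted one-counter automata to obtain small schemes for 2-TVASS. The schemes are translated into linear inequalities, to which a theorem of Pottier~\cite{Pottier} is applied. The resulting bound on shortest runs has exponent $O(|Q|^3)$, where $Q$ is the set of states. They conjectured that the problem is NL-complete under unary encoding.

\subparagraph{Our contribution}
We reprove the theorem of Leroux and Sutre from first principles. Linear path schemes and integer programming play no role, and no upper bound for 2-VASS is assumed.
\begin{itemize}
\item We bound the length of shortest runs of 2-TVASS by a polynomial of fixed degree (\cref{thm:short}). The bound of~\cite{ELT} is the special case without tests.
\item We deduce that reachability is PSPACE-complete in binary and NL-complete in unary (\cref{thm:complexity}). To our knowledge, the second statement is new.
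\end{itemize}
The idea is as follows. Suppose that a shortest run climbs very high near the vertical axis, and look at its highest point there. We shorten the run on both sides of this point so that both halves reach the same lower point. Two things stand in the way: tests on the vertical axis, and visits to the horizontal axis. A planar crossing argument isolates a factor of the run in which only one of them matters. In that factor one counter can be ignored, and we are left with a one-counter automaton.

\subparagraph{Related work}
The closest work is~\cite{ELT}. From it we borrow the plan of lowering the highest point near an axis by matching amounts on both sides, and the deletion of cycles with zero sum far from the axes. There, the plan is carried out on linear path schemes without tests. Our main new step is to carry it out on arbitrary runs, tests included (\cref{lem:local,lem:crossing,lem:axis}). Treating the second counter as a weight is an idea that already appears in~\cite{LS20}.

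Our lemma on one-counter automata (\cref{lem:oca}) is a variant of the polynomial description of their Parikh images due to Atig et al.~\cite{Atig}, which is also used in~\cite{Biziere}. We give a short proof of the version that we need. As in~\cite{Atig}, it separates low from high counter values and pairs increasing with decreasing cycles, in the tradition of hill cutting~\cite{VP}. Loop erasure and zero-sum grouping are folklore, and \cref{lem:crossing} is a relative of the classical chord theorems for plane curves~\cite{Hopf}.

A different geometric approach to 2-VASS, which gives an exponential bound, was developed by Czerwi\'nski et al.~\cite{CLLP}. Very recently, reachability in 3-VASS was shown to be PSPACE-complete~\cite{Chen,WangTan}. None of these results is used here.

\section{Splitting Paths of 2-TVASS}

\subparagraph{Preliminaries}
We write $[a,b]$ for the set of integers from $a$ to $b$, and $\norm{\cdot}$ for the maximum norm. A \emph{2-TVASS} $\vass=(Q,\Sigma,\Delta)$ consists of a finite nonempty set $Q$ of states, a finite set $\Sigma\subseteq\setZ^2\cup\{\ztest\}$ of actions, and a set $\Delta\subseteq Q\times\Sigma\times Q$ of transitions. The largest norm of a vector in $\Sigma$ is written $\norm{\Sigma}$, and is $0$ if there is none.

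A \emph{configuration} $q(x,y)$ is a state together with two values $x,y\in\setN$, which we picture as horizontal and vertical coordinates. A transition $(p,(a,b),q)$ leads from $p(x,y)$ to $q(x+a,y+b)$ provided that both are configurations. A \emph{test} $(p,\ztest,q)$ leads from $p(0,y)$ to $q(0,y)$. A \emph{run} is a finite sequence of consecutive such steps, and its \emph{trace} is the path formed by its transitions. A run is \emph{shortest} if no run between the same two configurations has fewer steps. Factors of shortest runs are shortest. Reversing all transitions and negating their vectors gives the \emph{reverse} of $\vass$, whose runs are those of $\vass$ read backwards.

\smallskip

We call $\vass$ \emph{unit} if each of its vectors $(a,b)$ satisfies $|a|+|b|\leq 1$. To make $\vass$ unit, replace each offending transition by a chain of $|a|$ horizontal and $|b|$ vertical unit steps through fresh states. Both counters are monotone along the chain, so it can be fired exactly when the transition can. This preserves reachability between the original configurations and shortens no run. The new system has $(|Q|+\norm{\Sigma})^{O(1)}$ states.

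\subparagraph{Splittings}
The \emph{Parikh vector} $\Psi(\pi)$ of a path $\pi$ counts the occurrences of each transition. The \emph{size} of such a vector is the sum of its entries. Its \emph{displacement} is the sum of the vectors of the transitions that it counts, with tests contributing $(0,0)$. In a unit system, the norm of the displacement is at most the size. A \emph{splitting} of $\pi$ is an equality
\[
  \Psi(\pi)=\vec{b}+\vec{v}_1+\cdots+\vec{v}_r
\]
between vectors of nonnegative integers. We call $\vec{b}$ the \emph{base}. The $\vec{v}_i$ are the \emph{pieces} and must be nonzero. The vectors $\vec{b}+\sum_{i\in I}\vec{v}_i$ with $I\subseteq[1,r]$ are the \emph{subtotals}. A splitting is \emph{coarsened} by merging pieces with one another or with the base, which creates no new subtotal.

\smallskip

Splittings will come from \emph{loop erasure}. Consider a path $\pi$ in a directed graph with $m$ vertices, where parallel edges are allowed, and suppose that $k$ edge occurrences of $\pi$ are marked. For each vertex of $\pi$, mark also the edge that enters its first visit and the edge that leaves its last visit, when they exist. Now append the edges of $\pi$ one by one to a \emph{current path}. Whenever the current path ends with a nonempty cycle that has no marked edge, erase this cycle. The final current path is the \emph{skeleton}.

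\begin{lemma}\label{lem:erasure}
  Erased cycles have length at most $m$. After each step, the current path has length at most $(2m+k+1)m$, hence at most $3m^2$ if $k=0$. The skeleton has the same ends as $\pi$ and contains all marked edges. If $\pi$ visits $r$ no later than $s$, then so does the skeleton. In particular, any family of erased cycles can be inserted into the skeleton.
\end{lemma}
\begin{proof}
  There are at most $2m+k$ marks, and after each step no unmarked stretch of the current path repeats a vertex. This gives the bounds. Marked edges survive in their original order, so the first visit to $r$ and the last visit to $s$ survive in order too. Taking $r=s$ shows that the skeleton visits every vertex of $\pi$.
\end{proof}

The next lemma groups pieces so that their displacements cancel, first horizontally and then vertically.

\begin{lemma}\label{lem:regroup}
  Let $C\geq 1$ be an integer, and let $D=2C^2$ and $E=4D^7$. Let $\pi$ be a path of a unit 2-TVASS with displacement $(f,g)$, and let $w\geq|f|+1$. A splitting of $\pi$ with pieces of size at most $C$ and base of size at most $Cw$ can be coarsened into each of the following:
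  \begin{enumerate}
  \item[(i)] a splitting with base of size at most $D^3w$, whose pieces have size at most $D$ and zero horizontal displacement;
  \item[(ii)] a splitting with base of size at most $E(w+|g|)$, whose pieces have size at most $E$ and zero displacement.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $\varphi$ be one of the two coordinates of the displacement. Consider a splitting with base of size $B$ and pieces of size at most $P$, so that $|\varphi|\leq P$ on pieces. Set aside the pieces with $\varphi=0$. Suppose that $P^2$ of the remaining pieces have $\varphi>0$ and $P^2$ have $\varphi<0$. Then some value $a>0$ is taken $P$ times, and so is some value $-b<0$. Merge $b$ pieces of value $a$ with $a$ pieces of value $-b$, set the result aside, and repeat. All pieces set aside have $\varphi=0$ and size at most $2P^2$.

  When this stops, fewer than $P^2$ pieces of one sign remain. The sum of the remaining values has absolute value at most $B+|\varphi(\pi)|$. So at most $P^3+B+|\varphi(\pi)|$ pieces of the other sign remain. Merge all remaining pieces with the base, whose size becomes at most
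  \[
    B+P\bigl(P^2+P^3+B+|\varphi(\pi)|\bigr)\ \leq\ 2P^4\bigl(B+|\varphi(\pi)|+1\bigr).
  \]
  Doing this for the horizontal coordinate gives (i), as $2C^4(Cw+w)\leq D^3w$. Doing it next for the vertical coordinate gives (ii), as $2D^2\leq E$ and $2D^4(D^3w+|g|+1)\leq E(w+|g|)$.
\end{proof}

\section{Small Pieces in One-Counter Automata}

In this section we split runs with a single counter into small pieces that can be left out independently of each other. A \emph{one-counter automaton} (OCA for short) is a finite directed graph, possibly with parallel edges, whose edges are labeled by $-1$, $0$, $1$ or $\ztest$. Configurations $q(u)$, runs and splittings are defined as for 2-TVASS. The \emph{effect} of a path is the sum of its numerical labels.

\begin{lemma}\label{lem:oca}
  There is a polynomial $C$, with natural coefficients and $C(n)\geq 3n^2$, such that the following holds for every run from $p(u)$ to $q(v)$ in an OCA with $n$ states. Its trace has a splitting with pieces of size at most $C(n)$ and base of size at most $C(n)(1+u)$, every subtotal of which is the Parikh vector of a run from $p(u)$ to state $q$. If the run has no test, then the base can be chosen of size at most $C(n)$.
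\end{lemma}
\begin{proof}
  In the first two steps we assume that $u=v=0$. We construct a splitting whose base and pieces have size polynomial in $n$, and whose subtotals are Parikh vectors of runs from $p(0)$ to $q(0)$.

  A \emph{pump from $r$ to $s$} is a pair of test-free cycles, $\beta$ on $r$ and $\theta$ on $s$, with $|\beta\theta|\leq 2n^2$ and with respective effects $d$ and $-d$ for some $d\geq 0$. Consider a test-free run whose counter stays at least $2n^2$ and which visits $r$ no later than $s$. Inserting $\beta$ and $\theta$ at these visits yields a test-free run with the same ends, in which no old configuration is lowered. So any number of pumps can be inserted in this way at old configurations.

  \smallskip\noindent\emph{Step 1: shortening the hills.}
  Let $h=16n^8$. A \emph{hill} is a maximal nonempty factor of the run along which the counter is at least $h$. It starts and ends with value $h$ and has no test. Apply loop erasure to its trace in the graph of states, with $k=0$. Every prefix of the hill has nonnegative effect, and the current path has length at most $3n^2$. So the total effect of the cycles erased so far is always at least $-3n^2$. At the end, it is at most $3n^2$.

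  We process these cycles in the order of their erasure. A cycle with effect zero forms a pump together with the empty cycle. Every other cycle enters a \emph{pool}, where a cycle on $r$ with effect $a$ has \emph{kind} $(r,a)$. There are at most $n^2$ kinds of each sign. Only pumps will leave the pool, so its total effect obeys the two bounds above.

  Suppose that a new cycle brings the number of cycles of some negative kind $(s,-b)$ to $4n^4$. The positive cycles in the pool then have total effect at least $4n^4-3n^2\geq n^4$. Hence there are at least $n^3$ of them, and some positive kind $(r,a)$ has at least $n$ members. We remove $b$ cycles of kind $(r,a)$ and $a$ cycles of kind $(s,-b)$, and concatenate them into a pump from $r$ to $s$. The positive cycles were erased before the new one, so the hill visits $r$ no later than $s$.

  In the end, the pool has at most $4n^6$ negative cycles, and therefore at most $4n^7+3n^2$ positive ones. Insert them all into the skeleton, and call the result the \emph{reduced hill}. It has effect zero and length at most $14n^8$. Fired from value $h$, it keeps the counter at least $2n^2$. By \cref{lem:erasure}, it visits $r$ no later than $s$ whenever the hill did. So if the hill produced a pump from $r$ to $s$, then the reduced hill accepts any number of pumps from $r$ to $s$, whatever their origin.

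  \smallskip\noindent\emph{Step 2: shortening the rest.}
  Replace each hill by its reduced hill, regarded as a single edge. The run becomes a path in a graph whose vertices are the $m=n(h+1)$ configurations with counter at most $h$. For each pair $(r,s)$ such that a pump from $r$ to $s$ was produced, mark the edge of one hill that produced such a pump. Apply loop erasure with these $k\leq n^2$ marks.

  Take the skeleton as the base, and take the newly erased cycles and all the pumps as pieces. Each edge stands for at most $14n^8$ steps, so all sizes are polynomial in $n$. To realize a subtotal, first insert the chosen cycles between the edges of the skeleton. Then insert the chosen pumps into the marked reduced hills.

  \smallskip\noindent\emph{Step 3: arbitrary ends.}
  Add a state $p'$ with a $(+1)$-loop and a $0$-edge to $p$, and a state $q'$ with a $(-1)$-loop and a $0$-edge from $q$. The given run extends to a run from $p'(0)$ to $q'(0)$, which we split as above. A run realizing a subtotal takes the loop on $p'$ some number $u'\leq u$ of times, and then goes from $p(u')$ to state $q$. If there is no test, the latter part can also be fired from $p(u)$. Otherwise, merge with the base all pieces that contain the loop on $p'$. There are at most $u$ of them, and this forces $u'=u$. It remains to forget the four new edges and to drop the pieces that become zero.
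\end{proof}

\section{Short Runs in 2-TVASS}

We now return to two counters. Until \cref{thm:short}, all systems are unit 2-TVASS with $n$ states. We fix
\[
  C=C(n),\qquad D=2C^2,\qquad E=4D^7.
\]
These three numbers are polynomial in $n$ and depend on nothing else.

\subparagraph{Far from the Axes}
When both counters are large, a few cycles can be deleted without danger.

\begin{lemma}\label{lem:far}
  A shortest run along which both counters are at least $3E$ has length at most $2E(2e+1)$, where $e$ is the norm of its displacement.
\end{lemma}
\begin{proof}
  The run has no test. Let $N$ be its length, and cut its trace into at most $N/(2E)+1$ blocks of length at most $2E$. Apply loop erasure to each block in the graph of states, with $k=0$. The skeletons form the base of a splitting whose pieces are the erased cycles. \cref{lem:regroup}(ii) applies with $w=N/(2E)+1+e$, and yields a base of size at most $N/2+E(2e+1)$.

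  If $N>2E(2e+1)$, then this size is less than $N$, so there is a piece. It is a nonempty family of erased cycles with total length at most $E$ and total displacement zero. Rebuild each block from its skeleton and those of its cycles that are not in this family. Each block now starts within distance $E$ of its former starting point, and still has length at most $2E$. So the counters stay nonnegative, and we get a shorter run with the same ends. This is a contradiction.
\end{proof}

\subparagraph{Lowering a Run}
We say that a run from a configuration $c$ to $q(x,y)$ is \emph{lowerable} if there is $\gamma\in[1,D]$ such that, for every $k\in[1,D]$, some strictly shorter run leads from $c$ to $q(x,y-k\gamma)$. Note that $k\gamma\leq D^2\leq E$.

\begin{example}
  Consider, before the translation to unit steps, a loop $(2,-1)$ on a state $r$, a loop $(-1,1)$ on a state $s$, and a transition $(r,(0,0),s)$. Taking the first loop $u$ times and the second one $2u$ times leads from $r(x,u)$ to $s(x,2u)$. This run touches the horizontal axis, so it cannot be shifted down. Yet for $k\leq u$ we may omit $k$ iterations of the first loop and $2k$ iterations of the second. This raises the lowest point and ends in $s(x,2u-k)$. Case (b) below covers this situation.
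\end{example}

\begin{lemma}\label{lem:local}
  Let $\rho$ be a shortest run from $p(x,y)$ to $q(x',y+g)$ with $g\geq0$, and let $w\geq 1$ be an integer. Assume that one of the following holds:
  \begin{enumerate}
  \item[(a)] $x,x'<w$ and $y\geq E(w+g)$;
  \item[(b)] $\rho$ has no test and $x=x'\geq E(w+g)$.
  \end{enumerate}
  Then $\rho$ has length at most $E(w+g)$. If moreover $g\geq Ew$, then $\rho$ is lowerable.
\end{lemma}
\begin{proof}
  In case (a), ignore the second counter. In case (b), discard the tests of the system and ignore the first counter. Either way we get an OCA with $n$ states and one edge per remaining transition. \cref{lem:oca} splits the trace of $\rho$ into pieces of size at most $C$ and a base of size at most $Cw$. The ignored counter is never tested, starts at $E(w+g)$ or above, and changes by at most one per step. Hence:
  \begin{quote}
    $(*)$ Every subtotal of size at most $E(w+g)$ is the Parikh vector of a run of the 2-TVASS from $p(x,y)$ to state $q$.
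  \end{quote}
  As $|x'-x|+1\leq w$, we may apply \cref{lem:regroup}. The base given by (ii) is a subtotal of size at most $E(w+g)$ with the same displacement as $\rho$. By $(*)$ and minimality, $\rho$ has length at most $E(w+g)$. So $(*)$ applies to all subtotals.

  Assume that $g\geq Ew$, and consider the splitting given by (i). Its pieces have displacements $(0,\gamma)$ with $|\gamma|\leq D$, and these values $\gamma$ add up to at least $g-D^3w\geq D^3$. So at least $D^2$ of them are positive, and $D$ pieces share the same value $\gamma\in[1,D]$. Leaving out $k$ of these pieces gives, by $(*)$, a shorter run from $p(x,y)$ to $q(x',y+g-k\gamma)$.
\end{proof}

Case (b) requires a factor whose gain $g$ is small compared to $x$. To be useful, this factor must also be followed by configurations that can be shifted down. The following lemma provides both.

\begin{figure}[t]
  \centering
  \begin{tikzpicture}[scale=0.8]
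    \draw[->] (-1,0) -- (4.8,0) node[right] {$x$};
    \draw[->] (-1,0) -- (-1,4.4) node[above] {$y$};
    \draw[dotted] (0,0) -- (0,4.4);
    \draw[thick,->] (0,2) node[left] {$0$} -- (4,0) node[below] {$m$} -- (0,4) node[left] {$N$};
    \draw[dashed] (3,0) -- (0,3);
    \fill (2,1) circle (2pt) node[below left] {$i$};
    \fill (2,2) circle (2pt) node[above right] {$j$};
    \fill (3,1) circle (2pt) node[above right] {$\ell$};
    \draw[<->] (2,1.1) -- node[right,pos=0.35] {$d$} (2,1.9);
  \end{tikzpicture}
  \caption{The proof of \cref{lem:crossing}, with points labeled by their positions in the run. The dashed curve is the end of the run shifted down by $d$.}
  \label{fig:crossing}
\end{figure}

\begin{lemma}\label{lem:crossing}
  Let $(x_0,y_0),\ldots,(x_N,y_N)$ be the counter values along a run, with $N\geq2$ and $x_0=x_N<x_k$ for $0<k<N$. For every $d\in[0,y_N-y_0]$, there are positions $i\leq j$ such that $x_j=x_i$, $y_j=y_i+d$, and $y_k\geq d$ for all $k\in[j,N]$.
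\end{lemma}
\begin{proof}
  Choose $m$ with $x_m$ maximal. Let $\ell\in[m,N]$ be least such that $y_k\geq d$ for all $k\in[\ell,N]$. Then $\ell=m$ or $y_\ell=d$. Consider two polygonal curves (see \cref{fig:crossing}). The first joins the points $(x_k,y_k)$ for $k\in[0,m]$, and the second joins the points $(x_k,y_k-d)$ for $k\in[\ell,N]$. Both lie in a tall enough rectangle with bottom side on $y=0$ and vertical sides on $x=x_0$ and $x=x_m$.

  The first curve goes from the left side to the right side. The second has one end on the left side, at or above the start of the first. Its other end is on the bottom side, or on the right side at or below the end of the first. By the Jordan curve theorem, two curves in a rectangle whose ends alternate along the boundary must meet. Ours follow unit edges of the grid, so they share a grid point. Thus $(x_i,y_i)=(x_j,y_j-d)$ for some $i\leq m$ and $j\geq\ell$.
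\end{proof}

\subparagraph{Near the Axes}
We can now prove the key property of shortest runs.

\begin{lemma}\label{lem:axis}
  Let $K\geq2E^2$ be an integer, and consider a shortest run whose first and last configurations have both counters at most $K$. Every configuration $q(x,y)$ of this run with $x\leq K$ satisfies $y<8E^2K$.
\end{lemma}
\begin{proof}
  Let $c_0,\ldots,c_N$ be the configurations of the run, with counter values $(x_i,y_i)$. Call a position $i$ \emph{near} if $x_i\leq K$. Choose a near position $t$ with $y_t$ maximal, and suppose that $y_t\geq 8E^2K$. We claim that the prefix from $c_0$ to $c_t$ is lowerable.

  Let $s$ be the last near position before $t$ with $y_s\leq y_t-3EK$. It exists because $y_0\leq K$. Let $s'\leq t$ be the next near position, and put $g=y_t-y_{s'}$. By the choice of $s$ and $t$, we have $0\leq g<3EK$. Hence
  \[
    y_{s'}\ \geq\ 5E^2K\ \geq\ E(2K+g).
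  \]
  So \cref{lem:local}(a) applies, with $w=2K$, to the factor from $c_{s'}$ to $c_t$. This factor has length at most $5E^2K$. As it ends at height $y_t\geq8E^2K$, its second counter stays at least $E$. There are two cases.
  \begin{itemize}
  \item If $g\geq2EK$, then the same lemma says that this factor is lowerable, and so is the prefix.
  \item If $g<2EK$, then $y_{s'}-y_s>EK\geq E$. In particular $s'\geq s+2$. So $x_s=x_{s'}=K$, and the first counter exceeds $K$ strictly in between. Apply \cref{lem:crossing} with $d=E$ to the factor from $c_s$ to $c_{s'}$. We get positions $s\leq i\leq j\leq s'$ such that $x_j=x_i\geq K$ and $y_j=y_i+E$, and such that the second counter is at least $E$ from $c_j$ to $c_{s'}$. The factor from $c_i$ to $c_j$ has no test, and $K\geq E(1+E)$. By \cref{lem:local}(b) with $w=1$, this factor is lowerable. From $c_j$ all the way to $c_t$ the second counter is at least $E$, and it is never tested. So this part can be fired $k\gamma\leq E$ units lower, and the prefix is lowerable.
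  \end{itemize}
  This proves the claim. Let $\gamma\in[1,D]$ be the number that it provides. The claim applies equally to the reversed run, at the same configuration $c_t$, and provides a number $\gamma'\in[1,D]$. Let $c$ be $c_t$ with its second counter decreased by $\gamma\gamma'$. Taking $k=\gamma'$ for the prefix gives a run from $c_0$ to $c$ with fewer than $t$ steps. Taking $k=\gamma$ for the reversed suffix gives a run from $c$ to $c_N$ with fewer than $N-t$ steps. Their concatenation contradicts minimality.
\end{proof}

Between two tests the counters play symmetric roles, so the same lemma also controls the run near the horizontal axis.

\begin{theorem}\label{thm:short}
  If $q(\vec{v})$ is reachable from $p(\vec{u})$ in a 2-TVASS $(Q,\Sigma,\Delta)$, then it is reachable by a run of length at most $(|Q|+\norm{\Sigma}+\norm{\vec{u}}+\norm{\vec{v}})^{O(1)}$.
\end{theorem}
\begin{proof}
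  We may assume that the system is unit, with $n$ states. Let $\rho$ be a shortest run from $p(\vec{u})$ to $q(\vec{v})$, and put
  \[
    K=\max\{2E^2,\norm{\vec{u}},\norm{\vec{v}}\},\qquad K_1=8E^2K,\qquad K_2=8E^2K_1.
  \]
  By \cref{lem:axis}, $x\leq K$ implies $y<K_1$ along $\rho$. Removing the test steps from $\rho$ leaves test-free factors, possibly empty. Each end of such a factor is an end of $\rho$ or has $x=0$, so both of its counters are at most $K_1$. These factors are shortest runs of the system without its tests, in which we may exchange the two counters. By \cref{lem:axis} again, with $K_1$ in place of $K$, we get that $y\leq K_1$ implies $x<K_2$ along $\rho$.

  Hence every configuration of $\rho$ with $\min\{x,y\}\leq K$ has both counters below $K_2$. These configurations include both ends of $\rho$. There are at most $nK_2^2$ of them, since a shortest run repeats no configuration. The factor between two consecutive ones is either a single step or keeps both counters at least $K\geq3E$. By \cref{lem:far}, its length is at most $2E(2K_2+1)$. So $\rho$ has length at most $6nEK_2^3$, which is polynomial in $n$, $\norm{\vec{u}}$ and $\norm{\vec{v}}$.
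\end{proof}

\section{Complexity Results}

An instance of the reachability problem consists of a 2-TVASS and two configurations $p(\vec{u})$ and $q(\vec{v})$. The question is whether some run leads from the first to the second.

\begin{theorem}\label{thm:complexity}
  Reachability in 2-TVASS is PSPACE-complete when integers are encoded in binary, and NL-complete when they are encoded in unary.
\end{theorem}
\begin{proof}
  Guess a run step by step, up to the length given by \cref{thm:short}, and store only the current configuration and the number of steps. All stored numbers have $O(\log(|Q|+\norm{\Sigma}+\norm{\vec{u}}+\norm{\vec{v}}))$ bits. This takes logarithmic space for unary inputs and polynomial space for binary inputs, and NPSPACE equals PSPACE~\cite{Savitch}.

  The lower bounds hold without tests. Reachability in 2-VASS encoded in binary is PSPACE-hard~\cite{FJ,BFGHM}, and NL-hardness is inherited from reachability in directed graphs.
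\end{proof}

\section{Conclusion and Perspectives}

Shortest runs of 2-TVASS can be bounded by working on the runs themselves. The test on the first counter needs no separate theory, since it is absorbed by a lemma on one-counter automata that we would use for 2-VASS anyway. Our argument concerns reachability only. It does not reprove the further results of~\cite{LS20} on flattenability, boundedness and termination. We have also made no attempt to optimize the degree in \cref{thm:short}, which is large, and it would be interesting to determine its true value.

\end{document}
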